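# Unavoidable minors of infinite $k$-connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for every $k$ there is a finite list of infinite graphs, each $k$-connected up to finitely many edges, such that every infinite $k$-connected graph contains one of them as a minor. For graphs with boundedly many or uncountably many ends, the list can be chosen to consist of $k$-connected graphs. For graphs containing the infinite binary tree we determine the list: it has exactly $k$ members.

## 1. Introduction

Every infinite connected graph contains a ray or an infinite star. For higher connectivity one asks for a similar list: a finite set of infinite $k$-connected graphs, one of which is a minor of any given infinite $k$-connected graph. Kurkofka [12] solved the corresponding problem for infinite edge-connectivity. His list consists of the Farey graph $F$ and the graph $T_{\aleph_0}*t$, an infinitely branching tree with an apex. In this paper we consider all finite $k$.

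Oporowski, Oxley and Thomas [14] found the unavoidable minors of large 3- and 4-connected graphs. Halin [9] treated $k$-connected graphs of regular uncountable order, and Pitz, Real and Schaut [15] treated uncountable edge-connectivity. For countable graphs and general $k$, the known lists use a weaker notion of connectivity. Geelen and Joeris [7] and Gollin and Heuer [8] find minors containing a large $k$-connected *set* of vertices; see also [3]. Most vertices of these minors may have degree less than $k$.

For $k$-connectivity itself, it is not clear that a finite list exists. This would follow from Thomas's conjecture that the countable graphs are well-quasi-ordered by minors, but that conjecture is open. Thomas [17] proved it for graphs of bounded tree-width, and no such bound is available here in advance.

Call a graph *almost $k$-connected* if it can be made $k$-connected by adding finitely many edges.

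**Theorem 1.** *For every $k\ge1$ there is a finite set of infinite almost $k$-connected graphs such that every infinite almost $k$-connected graph has a minor in this set.*

**Theorem 2.** *For all $k,e\ge1$ there is a finite set of infinite $k$-connected graphs that contains a minor of every infinite $k$-connected graph with at most $e$ ends, and of every $k$-connected graph with uncountably many ends.*

For graphs containing the infinite binary tree $T_2$ the list is explicit. In Section 2 we define a planar binary tree $W_s$ of thickness $s$, and the graph $W_{s,d}$ obtained from it by adding $d$ apices.

**Theorem 3.** *Every almost $k$-connected graph that contains a subdivision of $T_2$ has one of*
$$W_{1,k-1},\ W_{2,k-2},\ \dots,\ W_{k,0}$$
*as a minor. Each of these graphs is minor-equivalent to a $k$-connected graph, and none is a minor of another.*

The graphs $W_{1,1}$ and $W_{2,0}$ contain $T_{\aleph_0}*t$ and $F$ as minors. Every block of an infinitely edge-connected graph is 2-connected and has infinite minimum degree, so it contains $T_2$. Kurkofka's theorem therefore follows from the case $k=2$ of Theorem 3.

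The finite counterpart of that case, with large path-width in place of $T_2$, is due to Dang and Thomas [5] and to Huynh, Joret, Micek and Wood [11]. Dang [4] extended it to $k=3,4$.

Our results have two limitations. The lists in Theorems 1 and 2 are not explicit, because we use the graph minor theorem. We also do not remove the word 'almost' from Theorem 1 in full. What remains open is a single list of exactly $k$-connected graphs for the graphs without $T_2$ that have many ends.

Section 2 introduces our tools, and Section 3 shows that the list in Theorem 3 cannot be improved. Section 4 outlines the proofs, whose two halves occupy Sections 5 and 6. We combine these in Section 7 and state open problems in Section 8.

## 2. Preliminaries

We follow the notation of [6], and write $[m]=\{1,\dots,m\}$. Two vertex sets *touch* if an edge joins them. A *region* is a non-empty connected vertex set $C$ with finite neighbourhood $N(C)$, and $\bar C:=C\cup N(C)$.

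### 2.1. Known results

**Theorem 2.1** (Halin; see [6, §8.2] and [9]). *A graph with an end of infinite degree has the $\mathbb N\times\mathbb N$ grid as a minor. A connected graph without a subdivision of $K^{\aleph_0}$ has a normal spanning tree.*

An end of finite degree has only finitely many dominating vertices. In the next lemma one can take for $m$ their number plus the degree.

**Lemma 2.2** ([8, §5]). *For every end $\omega$ of finite degree there is an integer $m$ such that, for every finite vertex set $Z$, the end $\omega$ lives in a region that avoids $Z$ and has at most $m$ neighbours.*

**Theorem 2.3** (Robertson and Seymour [16]). *Consider an infinite sequence of finite graphs whose vertices and edges are labelled from a fixed finite set. It has an infinite subsequence in which each graph is a minor of every later one in the following way. The branch set of each vertex contains a vertex with the same label, and each edge is represented by an edge with the same label.*

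In a finite graph with a set of terminals, the *element-connectivity* of two terminals is the maximum number of paths between them that share neither edges nor non-terminals.

**Lemma 2.4** (Chekuri and Korula [2], extending [10]). *Any edge between two non-terminals can be either deleted or contracted without changing the element-connectivity of any two terminals.*

### 2.2. Thick binary trees

The nodes of $T_2$ are the finite 0–1 words, ordered by extension. Given $s\ge1$, put $q=\lfloor s/2\rfloor$ and $i^*=s+1-i$. The graph $W_s$ has vertex set $T_2\times[s]$, and for every $x\in T_2$ it has the edges

- $(x,i)(x,i+1)$ for $i<s$, called *rungs*;
- $(x,i)(x0,i)$ and $(x,i^*)(x1,i^*)$ for $i\le\lceil s/2\rceil$;
- $(x0,i^*)(x1,i)$ for $i\le q$.

We call $\{x\}\times[s]$ the *row* $x$. The graph $W_{s,d}$ arises from $W_s$ by adding $d$ *apices*, each joined to all the vertices $(x,1)$ and $(x,s)$.

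Thus $W_1=T_2$. Contracting all edges of $W_2$ other than the rungs gives the halved Farey graph, which is minor-equivalent to $F$ [12].

Draw the rows of level $n$ from left to right on the line at height $n$. Draw the edges between levels straight, and the edges $(x0,i^*)(x1,i)$ as nested arcs just below their line. This drawing shows that $W_s$ is planar and that $W_2$ is outerplanar.

**Lemma 2.5.**

1. *$W_s$ is a minor of $W_{s+1}$ and of the $\mathbb N\times\mathbb N$ grid.*
2. *$W_s$ contains disjoint rays $R_1,\dots,R_s$ such that $R_i$ passes through all the vertices $(0^n,i)$ in order. Between the rows $0^n$ and $0^{n+1}$ they use only rows $y\ge0^n1$.*

*Proof.* (1) Contracting a central rung in every row of $W_{s+1}$ gives a graph containing $W_s$.

The part of our drawing between two consecutive lines is a finite plane graph. It can be modelled in a sufficiently high horizontal band of the grid, with the vertices of the lower line in any prescribed positions of the correct order. Stack these bands.

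(2) For $y\in T_2$ and $i\le q$ define a path $Q(y,i)$ from $(y,i)$ to $(y,i^*)$ as follows. For each $z\ge y$ fewer than $q-i$ levels above $y$, it uses the edges $(z,i)(z0,i)$, $(z0,i^*)(z1,i)$ and $(z1,i^*)(z,i^*)$. In each row exactly $q-i$ levels above $y$, it uses the rungs from $i$ to $i^*$. For fixed $y$ these paths are disjoint.

Now join $(x,i^*)$ to $(x0,i^*)$ through $Q(x1,i)$ when $i\le q$. In all other positions use the edge from row $x$ to row $x0$. ∎

### 2.3. Passages

Let $C\supsetneq C'$ be regions with $N(C)=\{x^1,\dots,x^m\}$ and $N(C')=\{y^1,\dots,y^m\}$. Their *segment* is $\bar C\setminus C'$.

A *passage* from $C$ to $C'$ consists of disjoint connected subsets $P_1,\dots,P_m$ of the segment such that $x^i,y^{g(i)}\in P_i$ for some permutation $g$. Its *graph* has vertex set $[m]$, and has an edge $ij$ whenever $P_i$ and $P_j$ touch. Consecutive segments meet only in their common boundary, so passages can be composed.

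**Lemma 2.6.**

1. *If there is no passage, then some region $C''$ with $C'\subseteq C''\subseteq C$ has fewer than $m$ neighbours.*
2. *Suppose that a connected subset $K$ of the segment meets precisely the sets $P_i$ with $i\in I\neq\emptyset$. Then these sets can be enlarged so that the graph of the passage is connected on $I$, and so that $j\notin I$ has a neighbour in $I$ whenever $P_j$ touches $K$.*
3. *Suppose that every $x^i$ has a neighbour in a connected set $K\subseteq C\setminus C'$, and put $D=\{i:x^i\in N(C')\}$. Then $D\ne[m]$. Every passage can be replaced by one with the same permutation in which $P_i=\{x^i\}$ for $i\in D$, the graph is connected on $[m]\setminus D$, and every $i\in D$ has a neighbour outside $D$.*

*Proof.* (1) By Menger's theorem, fewer than $m$ vertices separate $N(C)$ from $N(C')$ in the segment. Delete them, and let $C''$ be the component containing $C'$.

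(2) Distribute the vertices of $K$ among the sets $P_i$ with $i\in I$, keeping these sets connected.

(3) As $C$ is connected, $N(C')$ meets $C$, so $D\ne[m]$. Shrink the sets with indices in $D$, and apply (2) to $K\cup\{x^i:i\notin D\}$. ∎

## 3. Uniqueness

**Lemma 3.1.** *For $1\le s\le k$, the graph $W_{s,k-s}$ has a $k$-connected minor $G_s$ that contains a subdivision of $T_2$.*

*Proof.* Let $W^\circ$ be the planar graph obtained from $W_s$ by adding the edges $(\emptyset,i)(\emptyset,i^*)$ for $i\le q$. Together with the apices it is a minor of $W_{s,k-s}$. Indeed, use the rows $y\ge0^q$. Join $(0^q,i)$ to $(0^q,i^*)$ by following $R_i$ down to the row $0^{i-1}$, crossing along this row, and returning along $R_{i^*}$.

For $i\le q$, the vertices in positions $i$ and $i^*$ form the $i$th *ring*, whose edges are the added edge and the non-rungs between them. It consists of disjoint double rays, one for each *gap*. The gap of $x\in T_2$ is the sequence $\dots,x011,x01,x0,x1,x10,x100,\dots$, and there is one further gap $\dots,11,1,\emptyset,\emptyset,0,00,\dots$. Every node other than $\emptyset$ lies on two gaps, and two gaps share at most two nodes. If $s$ is odd, the remaining vertices form the *middle tree*, a copy of $T_2$.

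Choose integers $\ell\gg r\gg k$ and index each gap by $\mathbb Z$. In every double ray of the $i$th ring, contract the intervals $[n\ell^{q+1-i},(n+1)\ell^{q+1-i})$. Partition the middle tree into complete binary trees with $r$ levels, and contract these. Call the resulting locally finite planar graph $H$. Its degrees are large:

- A vertex of ring $i<q$ has $\ell$ neighbours in ring $i+1$.
- A vertex of ring $q$ has at least $(\ell-2)/2$ neighbours if $s$ is even, and at least $\ell/(2r)$ if $s$ is odd.
- A middle vertex has at least $2^r$ neighbours.

So we may assume that $H$ has minimum degree at least $6k+6$. Let $G_s$ be $H$ together with the apices. As the branch sets are finite, $H$ has uncountably many ends, and hence contains a subdivision of $T_2$.

Let $Z$ be a set of fewer than $k$ vertices of $G_s$. If $H-Z$ had a finite component $U$, Euler's formula would give $(6k+6)|U|\le6(|U|+|Z|)$, which is impossible.

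Choose $n\ge1$ so that the branch sets in $Z\cap H$ lie below level $n$. For each $x$ at level $n$, the rows $y\ge x$ have a connected image $H_x$ in $H-Z$. Every component of $H-Z$ contains some $H_x$. It remains to connect the graphs $H_x$ in $G_s-Z$.

An apex outside $Z$ does this, and so does the middle tree if it avoids $Z$. Otherwise $|Z\cap H|<s$, and some ring contains at most one vertex of $Z$. That ring joins the graphs $H_x$ cyclically by paths in distinct gaps. At most one of these paths meets $Z$, so $G_s-Z$ is connected. ∎

**Lemma 3.2.** *If $s+d=s'+d'$ and $s\ne s'$, then $W_{s,d}$ is not a minor of $W_{s',d'}$.*

*Proof.* Suppose it is. At most $d'$ branch sets contain an apex. So $W_{s'}$ contains a model of a copy of $W_s$ together with at least $d-d'$ of its apices.

The rays $R_1,\dots,R_s$ of this copy give $s$ disjoint rays in one end of $W_{s'}$. This end follows a branch of $T_2$, and its rays meet almost all rows on that branch. Hence $s<s'$, and $d-d'=s'-s\ge1$.

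The graph $W_{s,2}$ has a $K_{3,3}$ minor, so $s'=s+1$. The graph $W_{1,1}$ has a $K_{2,3}$ minor, so $s\ge2$.

Let $Y_0$ be the branch set of an apex, and let $Y_i$ be the union of the branch sets along $R_i$. Any two cyclically consecutive sets among $Y_0,\dots,Y_s$ are joined by edges arbitrarily far along our branch. Each of these $s+1$ connected sets therefore meets almost every row on the branch, necessarily in exactly one vertex.

Choose two such rows so far apart that all cyclically consecutive sets touch between them. The part of $W_{s+1}$ between these rows is drawn in a disc with both rows on its boundary. Each $Y_i$ is connected in this part and contains a path across it. These paths are linearly ordered, and only sets with consecutive paths can touch. This contradicts $s+1\ge3$. ∎

## 4. Overall proof strategy

We distinguish whether or not our graph contains a subdivision of $T_2$.

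If it does, we find a binary tree of nested regions with neighbourhoods of a common size $m\ge k$. Following Dang and Thomas [5], whose analysis of the finite case $k=2$ is the model for this step, we call it a cascade. After an application of Ramsey's theorem, the permutations realised by passages form a group. Lemma 2.4 reduces each branching to tripods and triangles of paths. The group lets us align these, and we obtain some $W_{s,m-s}$.

If it does not, we find either $K_{k,\aleph_0}$ or an isolated end of finite degree. We replace that end by a periodic strip without losing $k$-connectivity. The main task is then to compare strips of unbounded width. Theorem 2.3 can pin down only boundedly many boundary vertices. But the boundary of a strip splits into boundedly many paths, as in the study of ray graphs in [1]. We attach a wide grid to each path, and recover the order along the path from the Erdős–Szekeres theorem.

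## 5. Cascades

A *cascade* is a family $(C_x)_{x\in T_2}$ of regions whose neighbourhoods $X_x:=N(C_x)$ have bounded size, such that for every $x$:

- $C_{x0}$ and $C_{x1}$ are disjoint subsets of $C_x$;
- $C_x\setminus(C_{x0}\cup C_{x1})$ contains a connected set $K_x$ in which every vertex of $X_x$ has a neighbour.

Its *order* is $\max_x|X_x|$.

### 5.1. Finding a tidy cascade

**Lemma 5.1.** *If $G$ contains a subdivision of $T_2$ and all its ends have finite degree, then $G$ has a cascade.*

*Proof.* For $b\in T_2$ let $T_b$ be the part of the subdivision above $b$. Call $b$ *$m$-good* if, for all $b'\ge b$ and all finite $Z$, some region with at most $m$ neighbours avoids $Z$ and contains some $T_{b''}$ with $b''\ge b'$.

Suppose that no node is $m$-good for any $m$. Then there are nodes $b_1<b_2<\cdots$ and finite sets $Z_m$ such that no region with at most $m$ neighbours that avoids $Z_m$ contains any $T_b$ with $b\ge b_m$. Apply Lemma 2.2 to the end of the ray through these nodes. For some $m$ we obtain a region with at most $m$ neighbours that avoids $Z_m$ and contains a tail of the ray. It contains $T_{b_n}$ for all large $n$, a contradiction.

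So let $b$ be $m$-good. We construct regions $C_x$ with at most $m$ neighbours, each containing some $T_{b_x}$ with $b_x\ge b$. Given $C_x$, choose a finite set $K_x\subseteq C_x$ as required.

Since $T_{b_x}$ contains infinitely many disjoint rays, it contains two inequivalent ones. Hence some finite set $Z\supseteq K_x\cup X_x$ separates two subtrees $T_{b'},T_{b''}$ of $T_{b_x}$ and avoids both. Applying goodness to $Z$ and to each of $b',b''$ yields $C_{x0}$ and $C_{x1}$. ∎

An *embedding* is a map $\varphi\colon T_2\to T_2$ with $\varphi(xa)\ge\varphi(x)a$ for $a=0,1$. It defines a *subcascade* $(C_{\varphi(x)})_x$. A pair $u<v$ has *direction* $a$ if $v\ge ua$. The next lemma is a simple case of Milliken's theorem [13].

**Lemma 5.2.** *For every finite colouring of the nodes of $T_2$ there is an embedding with monochromatic image. For every finite colouring of the pairs $u<v$ there is an embedding on whose image the colour depends only on the direction.*

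*Proof.* Call a set *dense above* $t$ if it contains an extension of every $t'\ge t$. If such a set is finitely coloured, some colour class is dense above some $t'\ge t$. This proves the first statement.

For the second, suppose that $S_x$ is dense above $t_x$, starting with $S_\emptyset=T_2$. Pick $\varphi(x)\in S_x$ above $t_x$. For $a=0,1$, colour each $v\in S_x$ with $v\ge\varphi(x)a$ by the colour of the pair $(\varphi(x),v)$. Let $S_{xa}$ be a colour class that is dense above some $t_{xa}\ge\varphi(x)a$.

On the image of $\varphi$, the colour of a pair now depends only on its first node and its direction. Apply the first statement. ∎

A cascade is *tidy* if there are enumerations $X_x=\{x^1,\dots,x^m\}$, a set $D\subseteq[m]$, a permutation group $\mathfrak G$ and a graph $\Gamma$ on $[m]$ such that the following hold for all $u<v$.

- **(T1)** We have $u^i=v^j$ if and only if $i=j\in D$. Moreover, $\bar C_{u0}\cap\bar C_{u1}=\{u^i:i\in D\}$.
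- **(T2)** The permutations of the passages from $C_u$ to $C_v$ are precisely the elements of $\mathfrak G$.
- **(T3)** The graph of every such passage is a subgraph of $\Gamma$. Some passage with the identity permutation has graph $\Gamma$; we call it *full*.

We speak of passages from $u$ to $v$. By Lemma 2.6(3), the graph $\Gamma-D$ is non-empty and connected.

**Lemma 5.3.** *Every graph with a cascade has a tidy cascade.*

*Proof.* Take a cascade of minimum order $m$. By Lemma 5.2 we may assume that all $X_x$ have size $m$; enumerate them. Colour each pair $u<v$ by the set $\{(i,j):u^i=v^j\}$ together with the set of all pairs (permutation, graph) of its passages. We may assume that this colour depends only on the direction.

Suppose that pairs of direction $a$ have no passage. Lemma 2.6(1) gives regions $C'_u$ with $C_{ua}\subseteq C'_u\subseteq C_u$ and fewer than $m$ neighbours. The set $(C'_u\setminus C_{ua})\cup K_{ua}$ is connected, avoids $C_{ua0}\cup C_{ua1}$, and contains a neighbour of every vertex of $N(C'_u)$. Put $\varphi(\emptyset)=\emptyset$ and $\varphi(xb)=\varphi(x)ab$ for $b=0,1$. Then $(C'_{\varphi(x)})_x$ is a cascade of smaller order, a contradiction.

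So the set $\mathfrak G_a$ of permutations realised in direction $a$ is non-empty. If $u<v$ has direction $a$ and $v<w$, then $u<w$ has direction $a$. Hence $\mathfrak G_a$ is closed under appending elements of $\mathfrak G_0$ or $\mathfrak G_1$. It is therefore a group that contains both these sets, and (T2) follows.

Let $\Gamma$ be the union of the graphs of all passages. Take an identity passage of direction $a$ whose graph is maximal. Append an arbitrary passage, and then one with the inverse permutation. The result is again an identity passage of direction $a$, and its graph contains the graphs of the first two. This proves (T3).

Let $u<v<w$ with both steps of direction $a$. If $u^i=v^j$, then also $u^i=w^j=v^i$, so $i=j$. Let $D_a$ be the set of these indices. Now let the two steps have directions $a$ and $1-a$. Then $i\in D_a$ implies $v^i=u^i=w^i$, so $D_0=D_1=:D$.

Finally, $\bar C_{ua0}\subseteq C_{ua}\cup\{u^i:i\in D\}$. Passing to the subcascade that replaces each letter $a$ by $a0$ gives the rest of (T1). ∎

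### 5.2. Caps and junctions

Fix a tidy cascade. A *cap at $w$* is a family of disjoint connected subsets of $\bar C_w$, each of which meets $C_w$ and contains exactly two vertices of $X_w$. We say that it *pairs* their indices.

**Lemma 5.4.** *Let $a_1,b_1,\dots,a_q,b_q\in[m]\setminus D$ be distinct. Let $Z_1,\dots,Z_q$ be connected vertex sets of $\Gamma-D$ such that $Z_t$ contains $a_t$ and $b_t$, but no $a_r$ or $b_r$ with $r>t$. Then at every node $w$ there is a cap $U_1,\dots,U_q$ in which $U_t$ pairs $a_t$ with $b_t$.*

*In particular, any two disjoint subsets of $[m]\setminus D$ of equal size are paired with each other by some cap at $w$.*

*Proof.* Let $(P^\tau_i)_i$ be a full passage from $w0^{\tau-1}$ to $w0^\tau$. For $i\notin D$, the set $P_i^\tau$ meets $P_j^{\tau'}$ only if $i=j$ and $|\tau-\tau'|\le1$. So the sets
$$U_t=\bigcup_{\tau\le2t}\bigl(P^\tau_{a_t}\cup P^\tau_{b_t}\bigr)\ \cup\ \bigcup_{i\in Z_t}P_i^{2t}$$
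form the desired cap.

For the last statement, let $Z_t$ be a shortest path in $\Gamma-D$ between the as yet unpaired elements of the two sets. Let $a_t$ and $b_t$ be its ends. ∎

Let $v\ge u0$ and $w\ge u1$. A *junction* from $u$ to $(v,w)$ is a family of disjoint connected subsets of $\bar C_u\setminus(C_v\cup C_w)$ that covers $X_u\cup X_v\cup X_w$. We require that each set meets at least two of $X_u,X_v,X_w$, and each of them in at most one vertex.

The *type* of the junction is the partition $(A,B,M)$ of $[m]$ defined as follows. We put $i$ in $A$ if the set containing $u^i$ misses $X_w$, in $B$ if it misses $X_v$, and in $M$ otherwise. The sets missing $X_u$ are called *crossing*. Counting the vertices of $X_u$, $X_v$ and $X_w$ shows that $|A|=|B|$, and that this is the number of crossing sets. Also $D\subseteq M$.

**Lemma 5.5.** *There is a junction from every node $u$ to $(u0,u1)$.*

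*Proof.* Put $v=u0$ and $w=u1$. To the graph induced on $\bar C_u\setminus(C_v\cup C_w)$ add terminals $t_u,t_v,t_w$, joined to $X_u,X_v,X_w$ respectively.

Take $m$ disjoint $X_u$–$X_v$ paths in $\bar C_u\setminus C_v$. On each, replace the stretch from its first to its last vertex in $C_w$, if any, by $t_w$. This yields $m$ paths from $t_u$ to $t_v$ that share only terminals. Similarly there are $m$ such paths from $t_u$ to $t_w$.

Apply Lemma 2.4 repeatedly to the union of these $2m$ paths, until no two non-terminals are adjacent. The non-terminals are now disjoint connected vertex sets of $G$. Keep those adjacent to at least two terminals.

Every terminal has element-connectivity $m$ to some other terminal, so it is adjacent to at least $m$ of the kept sets. As $X_u$, $X_v$ and $X_w$ have size $m$, the kept sets form a junction. ∎

We use two operations on a junction from $u$ to $(v,w)$.

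- We can *extend* it by appending a passage at $v$ or at $w$. This does not change its type.
- We can *close* it at $w$ by a cap that pairs the indices at which the $B$-sets meet $X_w$ with those at which the crossing sets meet $X_w$. This produces a passage from $u$ to $v$ in which exactly the sets indexed by $B$ meet $C_w$. Symmetrically, we can close it at $v$.

By Lemma 5.4, suitable caps always exist.

### 5.3. Building the minor

**Proposition 5.6.** *A graph with a tidy cascade of order $m$ has a $W_{s,m-s}$ minor for some $s\in[m]$.*

*Proof.* Apply Lemma 5.2 and extend junctions. We may then assume that every node $u$ has a junction to $(u0,u1)$ of the same type $(A,B,M)$. Put $q=|A|$. If $M\ne D$, fix some $\mu\in M\setminus D$. Otherwise omit $\mu$ from all that follows. Let $M'=M\setminus\{\mu\}$.

*Step 1: adjacencies.* Suppose that $q\ge1$. Close a junction at $w=u1$, and apply Lemma 2.6(2) with $K=C_w$. This shows that $\Gamma[B]$ is connected and that every $j\in M$ has a neighbour in $B$. The same holds for $A$.

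We can therefore enumerate $A=\{a_1,\dots,a_q\}$ and $B=\{b_1,\dots,b_q\}$ so that all initial segments are connected in $\Gamma$, and so that $a_1$ and $b_1$ are neighbours of $\mu$. If there is no $\mu$, then $\Gamma[A\cup B]=\Gamma-D$ is connected, and we arrange that $a_1b_1\in\Gamma$.

If $q=0$, then $\mu$ exists, and a junction is a passage from $u$ to $u0$. Adding $C_{u1}$ to its $\mu$th set shows that $\mu$ is adjacent to all of $M'$.

*Step 2: nested caps.* Let $q\ge1$, and apply Lemma 5.4 with
$$Z_t=\{\mu,a_1,\dots,a_t,b_1,\dots,b_t\}.$$
In the notation of its proof, the set $P^{2t+1}_{a_1}$ is unused apart from its two boundary vertices. Using a path in it, enlarge $U_t$ so that it touches $U_{t+1}$. We call the result a *nested cap*.

For $j\in M'$, the *column* $\bigcup_{\tau\le2q}P_j^\tau$ is connected, contains $w^j$ and avoids the cap. It touches $U_q$, because $j$ has a neighbour in $Z_q$.

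*Step 3: aligning a junction.* Take a junction from $u$ to $(u0,u1)$. Closing it at $u0$ gives a passage from $u$ to $u1$, with some permutation $h\in\mathfrak G$. Extend the unclosed junction from $u1$ to $w:=u10$ by a passage with permutation $h^{-1}$. Now $u^i$ and $w^i$ lie in the same set for all $i\in B\cup M$. So the crossing sets contain the vertices $w^a$ with $a\in A$.

Closing this junction at $w$ by a nested cap gives a passage from $u$ to $u0$, with some permutation $g\in\mathfrak G$. Extend the unclosed junction from $u0$ to $v:=u00$ by a passage with permutation $g^{-1}$. The sets of the resulting *aligned* junction contain, respectively,
$$\{u^{a_t},v^{a_t}\},\quad\{u^{b_t},w^{b_t}\},\quad\{v^{b_t},w^{a_t}\}\quad(t\le q),\qquad\{u^j,v^j,w^j\}\quad(j\in M).$$
When $q=0$ the same extensions work, and no caps are needed.

*Step 4: the rungs.* Let $q\ge1$. Close an aligned junction at $w$ by a nested cap, and add the columns to the sets indexed by $M'$. The graph of this passage contains all edges $b_tb_{t+1}$, and all edges $jb_q$ with $j\in M'$. Closing at $v$ instead gives the edges $a_ta_{t+1}$ and $ja_q$.

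Thus, for every $q\ge0$, the graph $\Gamma$ contains the path
$$a_q\dots a_1\,\mu\,b_1\dots b_q,$$
and every $j\in M'$ is adjacent to both its ends. Let $s$ be the number of vertices of this path. Renumber the indices so that the path reads $1,\dots,s$. Then $b_t=a_t^*$.

*Step 5: the model.* Put $\varphi(\emptyset)=\emptyset$ and $\varphi(xa)=\varphi(x)0a00$. For each $x$, with $u=\varphi(x)0$, take

- a full passage from $\varphi(x)$ to $u$;
- an aligned junction from $u$ to $(u00,u10)$;
- identity passages from $u00$ to $\varphi(x0)$ and from $u10$ to $\varphi(x1)$.

For $i\in[s]$, the branch set of $(x,i)$ is the union of the $i$th set of the full passage and the set of the junction that contains $u^i$. For $j\in M'$, the union over all $x$ of all the sets with index $j$ is the branch set of an apex. By (T1), these branch sets are disjoint.

The full passages provide the rungs and the edges at the apices. The identity passages and the crossing sets contain paths representing all the other edges of $W_s$. These paths are internally disjoint from each other and from the branch sets. ∎

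## 6. Strips

A *period* is a finite graph $S$ with two sequences of distinct vertices $x^1,\dots,x^m$ and $y^1,\dots,y^m$, its *near* and *far boundary*, and a set $D\subsetneq[m]$, such that the following hold.

- We have $x^i=y^j$ if and only if $i=j\in D$.
- There are disjoint connected sets $P_i\ni x^i,y^i$, with $P_i=\{x^i\}$ for $i\in D$. In the graph $\Gamma$ on $[m]$ that records which of them touch, $\Gamma-D$ is connected and every $i\in D$ has a neighbour outside $D$.

The *strip* $S^\omega$ is obtained from copies $S_1,S_2,\dots$ of $S$ by identifying the far boundary of each $S_n$ with the near boundary of $S_{n+1}$. The vertices indexed by $D$ are its *apices*.

A *periodic graph* is obtained from a finite graph, its *core*, by attaching finitely many otherwise disjoint strips along their first boundaries. A strip is itself a periodic graph.

### 6.1. Making an end periodic

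Call a graph *tough* if deleting finitely many vertices always leaves only finitely many components. In a tough graph, every infinite component left by such a deletion contains a ray, by the usual proof of König's lemma. An end is *isolated* if it is the only end living in some region.

**Lemma 6.1.** *Let $G$ be infinite, connected and tough, with no subdivision of $T_2$. Then $G$ has only countably many ends, all of finite degree, and one of them is isolated.*

*Proof.* By Theorem 2.1 and Lemma 2.5(1), all ends have finite degree and $G$ has a normal spanning tree. As $G$ is tough, this tree is locally finite. It contains no subdivision of $T_2$, so it has only countably many rays starting at the root. For the same reason, some node has exactly one ray starting at it and going upwards. The rays from the root correspond bijectively to the ends of $G$, and the up-closure of a node is a region. ∎

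**Lemma 6.2.** *Let $G$ be $k$-connected and tough. Let $\omega$ be an isolated end of finite degree, and let $Z$ be a finite vertex set. Then there are a region $C$ avoiding $Z$, in which $\omega$ is the only end, and a period $S$, with the following properties.*

1. *Attaching $S^\omega$ to $G-C$ along $N(C)$ gives a $k$-connected minor $G'$ of $G$.*
2. *The strip $S^\omega$ is almost $k$-connected, and it is a minor of the subgraph of $G$ formed by the edges with an end in $C$.*

*Proof.* Let $m$ be minimal in Lemma 2.2. Then there is a finite set $Z_0$ such that $\omega$ lives in no region that avoids $Z_0$ and has fewer than $m$ neighbours.

Choose regions $C_1\supseteq C_2\supseteq\cdots$ that avoid $Z\cup Z_0$, have $m$ neighbours each, and contain $\omega$ as their only end. Write $X_n=N(C_n)$. We choose $C_{n+1}$ to avoid a finite connected set $K_n\subseteq C_n$ in which every vertex of $X_n$ has a neighbour.

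By Lemma 2.6(1), consecutive regions are joined by passages. Enumerate the sets $X_n$ so that these passages have the identity permutation. After thinning out the sequence, there is a set $D$ such that two distinct sets $X_n$ meet precisely in their vertices with indices in $D$.

For $a<b$, let $S(a,b)$ be the graph on $\bar C_a\setminus C_b$ formed by the edges with an end in $C_a$. It contains no ray, so it is finite by toughness. By Lemma 2.6(3) it is a period with boundaries $X_a$ and $X_b$.

For a set $Y$ of fewer than $k$ vertices of $S(a,b)$, the *record* of $Y$ consists of the following data:

- the size of $Y$, and which boundary vertices it contains;
- which pairs of the other boundary vertices are joined by a path in $S(a,b)-Y$;
- whether $S(a,b)-Y$ has a component avoiding both boundaries.

There are only finitely many possible records. By Ramsey's theorem we may assume that all $S(a,b)$ have the same set of records.

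Give the boundary vertices individual labels, and apply Theorem 2.3 to the graphs $S(n,n+1)$. One of them, $S$, is a minor of infinitely many others, with each boundary vertex represented by a branch set containing its counterpart. Use these models for the copies of $S$, and connect them by identity passages through the remaining segments. With $C=C_1$, this shows that $G'$ and $S^\omega$ are minors as claimed.

Suppose that a set $Y$ of fewer than $k$ vertices separates $G'$. Let $C'$ be the set of vertices that lie beyond the $t$th copy of $S$, where $t$ is so large that $C'$ avoids $Y$.

The set $C'$ is connected. Indeed, within each copy of $S$, every vertex outside the near boundary can reach a non-apex vertex of the far boundary while avoiding the near boundary. All these far vertices have neighbours in the copy of the connected set $K_n$ in the next period. So do the apices, and hence $N(C')$ is the whole far boundary of $S_t$. Therefore $G'-Y$ has a component that avoids $\bar C'$.

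For each $n\le t$, choose a set in $S(n,n+1)$ with the same record as $Y\cap V(S_n)$. These sets agree on common boundaries. Together with the vertices of $Y$ in $G-C$, they form a set $Y^*$ of size $|Y|$. Since the records agree, $G-Y^*$ has a component that avoids $\bar C_{t+1}$. This contradicts the $k$-connectedness of $G$, and proves (1).

Finally, $X_2$ separates $C_2$ from the non-empty set $X_1\setminus X_2$, so $m\ge k$. After the deletion of fewer than $k$ vertices, (1) shows that every remaining vertex of $S^\omega$ can reach the first boundary within $S^\omega$. Making that boundary complete thus makes $S^\omega$ $k$-connected. ∎

### 6.2. Ordered boundaries

A *$c$-combed graph* is a finite graph $H$ with $c$ disjoint, possibly empty, sequences of distinct vertices, its *combs*.

An *extension* of $H$ is obtained by adding a grid for each comb $(q_1,\dots,q_m)$. The grid has $m$ columns and any positive number of rows, and $q_r$ is joined to the bottom vertex of its $r$th column. The vertices of the top row, in their natural order, are the *tips* of the comb.

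Let $\sigma\in\{\pm1\}^c$. We write $H\le_\sigma H'$ if $H$ has a model in an extension of $H'$ such that:

- every branch set meets $H'$;
- for each $t\le c$, the branch sets of the vertices of the $t$th comb of $H$ contain tips of the $t$th comb of $H'$, in increasing order if $\sigma_t=1$ and in decreasing order if $\sigma_t=-1$.

If all $\sigma_t$ equal $1$, we write $H\le H'$.

**Lemma 6.3.** *For every $c$, the relation $\le$ is a well-quasi-ordering of the $c$-combed graphs.*

*Proof.* Reflexivity is clear. If $H'\le_\tau H''$, then by adding further rows we can extend the model of $H'$ to a model of any extension of $H'$, with its tips in the corresponding order. Hence
$$H\le_\sigma H'\le_\tau H''\quad\text{implies}\quad H\le_{\sigma\tau}H''.\tag{$*$}$$
In particular, $\le$ is transitive.

For a combed graph $H$, define $\hat H$ by adding an $m^2\times m^2$ grid for each comb $(q_1,\dots,q_m)$, and joining $q_r$ to the $r$th vertex of its bottom row. The comb can then be linked to any $m$ vertices of the top row by disjoint paths, preserving the order. Give label $0$ to the vertices and edges of $H$, label $t$ to the top vertices of the $t$th grid, and label $c+1$ to everything else.

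*Claim. If $\hat H$ is a labelled minor of $\hat H'$, then $H\le_\sigma H'$ for some $\sigma$.*

Consider a comb $(q_1,\dots,q_m)$ of $H$. For each of the $m^2$ top vertices of its grid, choose in its branch set a top vertex of the corresponding grid of $\hat H'$. By the Erdős–Szekeres theorem, some $m$ of the chosen vertices form a monotone sequence $y_1,\dots,y_m$.

Link the comb to the corresponding $m$ top vertices in $\hat H$. Add the branch sets along the $r$th path to the branch set of $q_r$. Doing this for all combs gives a model of $H$ in $\hat H'$ with three properties. Every branch set meets $H'$, every edge is represented by an edge of $H'$, and the branch set of $q_r$ contains $y_r$.

It remains to replace each wide grid of $\hat H'$ by a narrow one. Let $Q'$ be a comb of $H'$. Let $R$ be the plane graph consisting of $Q'$, its wide grid, and the edges joining the two.

Consider the components of the subgraphs that the branch sets induce in $R$. Each of them meets $Q'$, because every branch set meets $H'$. Call their intersections with $Q'$ *classes*. The *span* of a class is the smallest interval of $Q'$ containing it. A class is *open* if its component contains some $y_r$. Planarity gives the following facts.

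- Any two classes either have disjoint spans, or one of them lies between two consecutive elements of the other.
- An open class does not lie in the span of another class.
- The open classes occur along $Q'$ in the same order as their vertices $y_r$ occur along the top row.

Now attach to $Q'$ a grid with $|Q'|$ columns and $|Q'|+1$ rows. List the classes in order of increasing length of span. For the $j$th class, take its columns up to row $j$, together with the part of row $j$ above its span. If the class is open, also continue its first column to the top.

By the first two facts, the resulting connected sets are disjoint. Substitute them for the corresponding components. The branch sets stay connected and no representing edge is lost. By the third fact, the tips are reached in monotone order. This proves the claim.

Given an infinite sequence of combed graphs, Theorem 2.3 and the claim yield a subsequence $H_1\le_{\sigma^1}H_2\le_{\sigma^2}\cdots$. Two of the partial products $\sigma^1\cdots\sigma^n$ coincide. By $(*)$, it follows that $H_i\le H_j$ for some $i<j$. ∎

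The next result is a case of Thomas's conjecture. It is not covered by [17], since these graphs have no common bound on their tree-width.

**Proposition 6.4.** *For all $k$ and $e$, the periodic graphs with at most $e$ strips and no $K_{k,\aleph_0}$ minor are well-quasi-ordered by the minor relation.*

*Proof.* Let $S^\omega$ be a strip of such a graph, with $P_i$, $D$ and $\Gamma$ as in the definition of a period.

In each copy of $S$, the sets $P_i$ with $i\notin D$ have a connected union that touches all the apices. Using every second copy, we see that $|D|<k$.

Let $T$ be a spanning tree of $\Gamma-D$, and suppose that it has at least $k+2$ leaves. For each of $k$ leaves $i$, contract the union of the sets $P_i$ over all copies. In every second copy, contract the union of the sets $P_i$ over the inner vertices $i$ of $T$. This gives a $K_{k,\aleph_0}$ minor.

So $T$ has at most $k+1$ leaves, and $[m]\setminus D$ can be partitioned into at most $k+1$ paths of $\Gamma$. Fix such a partition. It divides each boundary, apart from the apices, into at most $k+1$ sequences.

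We regard $S$ as a combed graph. Its combs are these sequences in the near and in the far boundary, and one single-vertex comb for each apex.

Enlarge the core by the first copy of each period. Then the first boundaries of distinct strips share only apices. We regard the core as a combed graph too, with the sequences of all these boundaries and one single-vertex comb for each apex. All numbers of combs are bounded in terms of $k$ and $e$.

Now take an infinite sequence of our periodic graphs. By passing to a subsequence, we may assume that they agree in their numbers of strips, apices and combs of each kind, and in which apices belong to which strips. Repeated use of Lemma 6.3 gives an earlier term $G$ and a later term $G'$ whose cores satisfy $L\le L'$ and whose corresponding periods all satisfy $S\le S'$. We show that $G$ is a minor of $G'$.

A long run of copies of $S'$ contains a grid minor for each path of the partition, with one column for each vertex of the path. The sets $P_i$ of every second copy provide the rows, and the copies in between provide the vertical edges. These grids are disjoint, avoid the apices, and have as many rows as we wish.

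Hence $G'$ has a minor consisting of $L'$ and infinitely many copies of each period $S'$, in which consecutive pieces share their apices and are joined comb by comb by long grids.

Model $L$ in $L'$, and successive copies of $S$ in successive copies of $S'$. The two ends of each long grid serve as the extensions required by the two adjacent models. These models place the vertices of corresponding combs on tips in the same order. We can therefore join their branch sets by disjoint paths through the middle of the grid.

For the comb of an apex, the extension is a pendant path. The branch set containing its tip meets the original graph, so it contains the whole path and the apex of $G'$. We discard this path. All branch sets representing a given apex of $G$ then contain the same apex of $G'$, and we take their union. This yields a model of $G$ in $G'$. ∎

## 7. Proof of the main results

*Proof of Theorem 3.* Let $G$ be almost $k$-connected and contain a subdivision of $T_2$. If $G$ has an end of infinite degree, then it has a $W_{k,0}$ minor by Theorem 2.1 and Lemma 2.5(1).

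Otherwise $G$ has a tidy cascade, of order $m$ say, by Lemmas 5.1 and 5.3. Add finitely many edges to make $G$ $k$-connected, and choose $x$ so that $C_{x0}$ contains none of their ends. Then $X_{x0}$ still separates $C_{x0}$ from $C_{x1}$, so $m\ge k$.

Proposition 5.6 gives a $W_{s,m-s}$ minor in $G$. If $s\le k$, it contains $W_{s,k-s}$. If $s>k$, it has a $W_{k,0}$ minor by Lemma 2.5(1). This proves the first statement.

Applied to the graph $G_s$ of Lemma 3.1, the first statement yields a minor $W_{s',k-s'}$ of $G_s$, and hence of $W_{s,k-s}$. Lemma 3.2 forces $s'=s$. So $G_s$ and $W_{s,k-s}$ are minor-equivalent. The last statement is Lemma 3.2. ∎

Every subclass of a well-quasi-ordered class has a finite *basis*: a finite subset that contains a minor of each of its members.

*Proof of Theorem 1.* By Proposition 6.4, the almost $k$-connected strips without a $K_{k,\aleph_0}$ minor have a finite basis. Add to it the $k$-connected graphs $K_{k,\aleph_0}$ and $G_1,\dots,G_k$. We show that the resulting set is as required.

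Let $G$ be infinite, and let $G^*$ be a $k$-connected graph obtained from $G$ by adding finitely many edges. Let $Z$ be the set of their ends. If $G^*$ contains a subdivision of $T_2$, then so does $G$, and we are done by Theorem 3.

Suppose that $G^*-X$ has infinitely many components for some finite $X$. Then infinitely many of them avoid $Z$ and have the same $k$ vertices of $X$ among their neighbours. So $G$ has a $K_{k,\aleph_0}$ minor.

In the remaining case, Lemmas 6.1 and 6.2 apply to $G^*$ and $Z$. They give an almost $k$-connected strip that is a minor of $G$. This strip has either a $K_{k,\aleph_0}$ minor or a minor in our basis. ∎

*Proof of Theorem 2.* By Proposition 6.4, the infinite $k$-connected periodic graphs with at most $e$ strips and no $K_{k,\aleph_0}$ minor have a finite basis. Add $K_{k,\aleph_0}$ and $G_1,\dots,G_k$ to it.

Let $G$ be a graph as in the theorem. We may assume that it has no subdivision of $T_2$ and no $K_{k,\aleph_0}$ minor. As above, $G$ is then tough. By Lemma 6.1 it has only countably many ends. So it has at most $e$ ends, and all of them are isolated.

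Apply Lemma 6.2 to each end in turn, choosing each region to avoid the first boundaries of the strips already constructed. At each step the new graph is a $k$-connected minor of $G$, so it is again tough.

At the end, the part outside the strips contains no ray and is therefore finite. We have found a $k$-connected periodic minor of $G$ with at most $e$ strips. It has a minor in our basis. ∎

## 8. Outlook

Two questions remain.

**Problem 8.1.** Can the set in Theorem 2 be chosen independently of $e$, so that it serves all infinite $k$-connected graphs?

Thomas's conjecture implies a positive answer. Our method would have to compare unboundedly many strips at once, whereas Lemma 6.3 handles a bounded number of combs.

The graphs in our lists have finite tree-width. So by Theorem 1 there is a function $w$ such that every infinite $k$-connected graph has an infinite almost $k$-connected minor of tree-width at most $w(k)$.

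**Problem 8.2.** Find an explicit bound for $w(k)$.
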